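# Blum axioms for partial differentially large fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We axiomatise differentially large fields with $m$ commuting derivations, in any characteristic, by systems of at most $m$ equations in one unknown. All but one of the equations are linear in their leaders, and the number $m$ cannot be lowered. For $m=1$ these are the axioms of León Sánchez and Tressl. As an application, we determine exactly when commuting derivations of a field extend to a differentially large structure on a given non-algebraic extension. In particular, a large field $L$ of characteristic $p>0$ carries such a structure if and only if $[L:L^p]=\operatorname{card}(L)$.

**Contents**

1. Introduction
2. Coherent systems and Blum systems
3. A primitive element theorem
4. Blum-style axioms for several commuting derivations
5. Differentially large expansions in arbitrary characteristic

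## 1. Introduction

A field $K$ is *large* if the rational points of an irreducible $K$-variety are Zariski dense as soon as one of them is smooth. Following León Sánchez and Tressl [LT24, LT23], a large field $K$ with commuting derivations $\Delta=(\delta_1,\dots,\delta_m)$ is *differentially large* if it is existentially closed (e.c.) as a differential field in each differential field extension in which it is e.c. as a field.

For $m=1$ and any characteristic, [LT23, 2.8] characterises these fields by axioms in the style of Blum, each concerning one equation and one inequation in one unknown. The proof passes to extensions of finite transcendence degree. As explained in [LT23, 2.6], this reduction fails for $m\ge2$.

In Theorem 4.1 we remove the restriction on $m$. Order the derivatives of a single unknown $x$ lexicographically and let $u=\delta_1^{n_1}\cdots\delta_m^{n_m}$. Our axioms concern one equation $f(x)=0$ with highest derivative $ux$, together with at most $m-1$ equations
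$$q_j(x)\cdot\delta_j^{n_j+1}\delta_{j+1}^{n_{j+1}}\cdots\delta_m^{n_m}x=h_j(x)\qquad(2\le j\le m).$$
Here $q_j$ and $h_j$ involve no derivative above $ux$, and the usual cross-derivative conditions are assumed. A unitriangular change of the derivations with constant coefficients is allowed. We show that these *Blum systems* detect differential largeness in every characteristic. By 4.3, coherent systems of fewer than $m$ equations do not, whatever their shape. Theorem 4.1 also contains a one-variable scheme that keeps the derivations fixed and puts no bound on the number of equations.

Other axiom schemes for several derivations are known. In characteristic zero they are due to McGrail [McG00] for differentially closed fields, to Tressl [Tre05] and León Sánchez–Tressl [LT24] for large fields, and to Fornasiero–Terzo [FT23] for algebraically bounded fields. See also [DL25] and Widawski's characterisation reported in [KK25]. Pierce [Pie14] treats existentially closed differential fields in any characteristic. Gogolok [Gog26] treats largeness for other operators, where a reduction to finitely generated fields is available. To our knowledge, a bound on the number of equations in terms of $m$ alone is new even for $\mathrm{DCF}_{0,m}$ (see 4.2).

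The main step is the primitive element theorem 3.5. Rather than shrinking an extension, we enlarge it by indeterminates that are constant for some of the derivations, until it is generated as a field by an initial segment of the derivatives of one element. The argument uses two classical devices from [Kol73, Chapter II]: generic linear combinations of generators, and linear changes of the derivations. The resulting leaders generate a lexicographic segment, as in Macaulay's theory of Hilbert functions. For linear systems of finite rank, compare the shape lemma of [KKV25].

In section 5 we turn to expansions. By [LT23, 4.3], one derivation of a field $K$ of characteristic zero extends to a differentially large structure on a large field $L\supseteq K$ if $\operatorname{tr.deg}(L/K)\ge\operatorname{card}(K)$. Theorem 5.3 gives a necessary and sufficient condition, for every non-algebraic $L/K$, every $m$ and every characteristic. It shows in particular that the hypothesis of [LT23, 4.3] is necessary for non-algebraic extensions. We do not consider prescribed constant fields.

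Throughout, differential fields have $m\ge1$ commuting derivations and characteristic $p\ge0$.

## 2. Coherent systems and Blum systems

**2.1. Notation.** Let $K$ be a differential field with constant field $C_K$. Let $\Theta$ be the free commutative monoid on $\delta_1,\dots,\delta_m$, and let $\Theta_j$ be the submonoid generated by $\Delta_j=\{\delta_1,\dots,\delta_j\}$. We write $K\{x\}=K[x_\theta:\theta\in\Theta]$.

For $S\subseteq\Theta$ and an element $z$ of a differential extension, put $x_S=(x_\theta)_{\theta\in S}$ and $z_S=(\theta z)_{\theta\in S}$. We call $z$ *differentially algebraic* over $K$ if $z_\Theta$ is algebraically dependent over $K$. In an *algebraic solution* of a set of equations and inequations, the $x_\theta$ are treated as independent unknowns. A *differential solution* is an element $z$ such that $z_\Theta$ is a solution.

A *ranking* is a total order on $\Theta$ that is compatible with multiplication and has least element $1$. It is a well-order. It is *orderly* if it refines the comparison of total degrees. The *lexicographic ranking* compares the exponents of $\delta_m$ first, then those of $\delta_{m-1}$, and so on. Notation such as $x_{<u}$ and $z_{\le u}$ refers to the ranking in use.

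The *leader* of $f\in K\{x\}\setminus K$ is the highest $v$ for which $x_v$ occurs in $f$. The *separant* is $s_f=\partial f/\partial x_v$. For $\theta\ne1$ we have
$$\theta f\in s_f\,x_{\theta v}+K[x_{<\theta v}].\tag{1}$$

A *frame* is a tuple of derivations $\delta_i'=\delta_i+\sum_{j>i}c_{ij}\delta_j$ with $c_{ij}\in C_K$. Passing to a frame changes the variables $x_\theta$ linearly. It does not affect the ring $K\{x\}$, its differential ideals, or the differential extensions of $K$.

**2.2. Definition.** Fix a frame and a ranking. A *system* is a finite nonempty set $\Sigma=\{f_v:v\in V\}\subseteq K\{x\}$ such that $f_v$ has leader $v$ and nonzero separant, and no proper multiple of a leader occurs in any $f_v$.

Let $s=s_\Sigma$ be the product of the separants. Let $P$ be the set of *parametric* $\theta$, meaning those divisible by no leader. Let $I_{<w}$ be the ideal of the localisation $K\{x\}_s$ generated by the $\theta f_v$ with $\theta v<w$. The system is *coherent* if for all distinct $v,v'\in V$, with least common multiple $w$,
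$$s_{f_{v'}}\cdot(w/v)f_v-s_{f_v}\cdot(w/v')f_{v'}\in I_{<w}.\tag{2}$$

The next statement is a form of Rosenfeld's lemma [Ros59]. We include a proof valid in all characteristics.

**2.3. Lemma.** *Let $\Sigma$ be coherent and put $R=K[x_{P\cup V}]$. The natural map*
$$R_s/(\Sigma)\longrightarrow B_\Sigma:=K\{x\}_s/[\Sigma]$$
*is an isomorphism, and $B_\Sigma$ is étale over $K[x_P]$.*

*Proof.* For each proper multiple $w$ of a leader, choose one derivative $e_w=\theta f_v$ with $\theta v=w$. By (1), $K\{x\}_s$ is the polynomial ring over $R_s$ in the $e_w$. So it suffices to show that the ideal $J$ generated by $\Sigma$ and the $e_w$ contains every $\theta f_v$.

If (2) holds for a common multiple $w$ of $v$ and $v'$, it holds for $\delta_iw$. To see this, apply $\delta_i$ and note that $I_{<\delta_iw}$ contains $\delta_iI_{<w}$, $(w/v)f_v$ and $(w/v')f_{v'}$. Thus (2) holds for all common multiples.

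Now use induction on $w=\theta v$, so that $I_{<w}\subseteq J$. If $\theta\neq1$, then $\theta f_v$ is congruent to a unit times $e_w$ modulo $I_{<w}$, and hence lies in $J$.

Finally, the matrix $(\partial f_v/\partial x_{v'})_{v,v'\in V}$ is triangular with determinant $s$. This gives étaleness. ∎

**2.4. Generic solutions.** By 2.3, $B_\Sigma$ is a polynomial ring over a smooth finitely generated $K$-algebra. It is therefore a finite, possibly empty, product of domains. These are differential rings, because idempotents are constants. The image $z$ of $x$ in the fraction field of a factor is called a *generic solution* of $\Sigma$. The family $z_P$ is a separating transcendence basis of $K\langle z\rangle/K$.

Let $g\in K[x_{P\cup V}]$. An algebraic solution of $\Sigma=0\ \&\ gs\ne0$ in $K$ is a $K$-point of one of the factors. The corresponding generic solution $z$ satisfies $g(z)s(z)\ne0$. Moreover, $K\langle z\rangle$ is purely transcendental over the function field of a variety with a smooth $K$-point. If $K$ is large, it is therefore e.c. in $K\langle z\rangle$ as a field.

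**2.5. Definition.** Let $\Sigma$ be a coherent system with lowest leader $u$. We call $f=f_u$ its *head*. The system is *normal* if every other member has the form
$$f_v=q_vx_v-h_v,\qquad 0\ne q_v\in K[x_P],\quad h_v\in K[x_P,x_u].$$
A *Blum system* is a normal system for the lexicographic ranking with $P=\{\theta:\theta<u\}$.

A Blum system has at most $m$ members. Indeed, write $u=\delta_1^{n_1}\cdots\delta_m^{n_m}$. Every $\theta\ge u$ is a multiple of $u$ or of one of
$$\delta_j^{n_j+1}\delta_{j+1}^{n_{j+1}}\cdots\delta_m^{n_m}\qquad(2\le j\le m).$$
So the leaders are $u$ and those of these $m-1$ elements that $u$ does not divide. A single polynomial with leader $\delta_m^n$ and nonzero separant is a Blum system. For $m=1$ there are no others.

**2.6. Definition.** An element $z$ is *normal* over $K$ with *first leader* $u$ if:

- $z_{<u}$ is algebraically independent over $K$;
- $uz$ is separably algebraic over $K(z_{<u})$;
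- each $\theta z$ with $\theta>u$ either lies in $K(z_{<\theta})$ or is transcendental over it.

**2.7. Proposition.** *Let $z$ be normal over $K$ with first leader $u$. There is a normal system $\Sigma$, with irreducible head of leader $u$, such that $s(z)\neq0$ and $[\Sigma]$ is the kernel of the evaluation $K\{x\}_s\to K\langle z\rangle$. Furthermore $K\langle z\rangle=K(z_P)[uz]$.*

*If the ranking is lexicographic and $K\langle z\rangle=K(z_{\le u})$, then $\Sigma$ is a Blum system.*

*Proof.* Let $P$ be the set of $\theta$ for which $\theta z$ is transcendental over $K(z_{<\theta})$. Then $z_P$ is algebraically independent over $K$. By (1), the complement of $P$ is closed under taking multiples. Let $V$ be its set of minimal elements under divisibility. It contains $u$, and it is finite by Dickson's lemma. Induction on $\theta$ gives
$$K(z_{<\theta})=K(\eta z:\eta\in P,\ \eta<\theta)[uz]\qquad(\theta>u).$$
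Take an irreducible $f_u\in K[x_{\le u}]$ vanishing at $z$. For $v\in V\setminus\{u\}$, use the display to choose $f_v=q_vx_v-h_v$ as in 2.5, with leader $v$ and vanishing at $z$. This is a system with $s(z)\ne0$.

Suppose that $w>u$ and that $H\in K[x_{<w}]$ vanishes at $z$. By (1) and induction, every $x_\theta$ with $\theta<w$ is congruent modulo $I_{<w}$ to an element of $K[x_P,x_u]_s$. Hence so is $H$. That element vanishes at $z$, so it is a multiple of $f_u$ by Gauss's lemma. Thus $H\in I_{<w}$.

This identifies the kernel. It also proves coherence, since the polynomial in (2) lies in $K[x_{<w}]$ and vanishes at $z$. The remaining assertions follow from the display and the definition of $P$. ∎

## 3. A primitive element theorem

We use the following standard facts about a field extension $F/K$.

- An element $b$ has $db=0$ in $\Omega_{F/K}$ exactly when it is algebraic over $K$ (if $p=0$), or lies in $KF^p$ (if $p>0$).
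- $F/K$ is separable exactly when $F\otimes_K\Omega_K\to\Omega_F$ is injective.
- If $F/K$ is finitely generated and $\Omega_{F/K}=0$, then $F/K$ is algebraic.

A *minimal relation* of an algebraically dependent family is a nonzero polynomial of least total degree that vanishes on it.

**3.1. Observations.**

(i) *Let $F/K$ be separable and let $f$ be a minimal relation over $K$ of a family $b$ in $F$. Then $f$ is irreducible, some partial derivative of $f$ is nonzero, and no nonzero partial derivative vanishes at $b$.*

(ii) *An extension generated by $k$ elements with respect to $d\ge0$ commuting derivations does not contain $k+1$ differentially independent elements.*

*Proof.* (i) Only the second assertion needs an argument. If it fails, then $p>0$ and $f=\sum c_iM_i^p$ for distinct monomials $M_i$. By minimality the $M_i(b)$ are linearly independent over $K$. By separability so are their $p$-th powers, a contradiction.

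(ii) Suppose $k+1$ independent elements are rational in the derivatives of order at most $e$ of the generators. Comparing transcendence degrees gives $(k+1)\binom{r+d}{d}\le k\binom{r+e+d}{d}$ for all $r$. This is false for large $r$. ∎

**3.2. Lemma.** *Let $F/K$ be a separable extension of differential fields. If a family $Y=(\delta_1^ky_i)_{i\in I,\,k\ge0}$ in $F$ is algebraically independent over $K$, then $F/K(Y)$ is separable.*

*Proof.* We may assume $p>0$. It suffices to show that $dY$ is linearly independent in $\Omega_{F/K}$. Given a nontrivial linear relation, choose an index $i$ occurring in it, and the largest $e$ for which $d(\delta_1^ey_i)$ occurs. Let $K'$ be generated over $K$ by the members of $Y$ with index different from $i$. For some finite tuple $\gamma$ in $F^p$ we have
$$\delta_1^ey_i\in K'(\gamma,y_i,\dots,\delta_1^{e-1}y_i).$$
This field is closed under $\delta_1$, so it contains every $\delta_1^ky_i$. But it has finite transcendence degree over $K'$, a contradiction. ∎

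**3.3. Lemma.** *Let $K\langle z\rangle/K$ be separable, with $z$ differentially algebraic.*

(i) *The derivatives of $z$ of order at most $r$ have transcendence degree $O(r^{m-1})$ over $K$, provided $C_K$ is infinite.*

(ii) *If $C_0$ is an infinite subfield of $C_K$, there are $c_i\in C_0$ such that $K\langle z\rangle/K$ is finitely generated with respect to the derivations $\delta_i'=\delta_i-c_i\delta_m$, $i<m$.*

*Proof.* Let $f$ be a minimal relation of $z_\Theta$. Let $e$ be the largest order of a $\theta$ with $\partial f/\partial x_\theta\ne0$. Variables of higher order occur in $f$ only through their $p$-th powers, and not at all if $p=0$. Substitute the values of these powers, which form a finite tuple $\gamma$ of constants. We obtain $h\in K(\gamma)\{x\}$ of order $e$ with $h(z)=0$. By 3.1(i), the form
$$\sigma(X_1,\dots,X_m)=\sum_{\operatorname{ord}\theta=e}\frac{\partial h}{\partial x_\theta}(z)\,X^\theta$$
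is nonzero. Choose $c_i\in C_0$ with $\sigma(c_1,\dots,c_{m-1},1)\ne0$.

In the frame $(\delta'_1,\dots,\delta'_{m-1},\delta_m)$, this value is $(\partial h/\partial x_{\delta_m^e})(z)$. Take an orderly ranking in which $\delta_m^e$ is the highest element of order $e$. By (1), every proper derivative of $\delta_m^ez$ is rational over $K(\gamma)$ in lower derivatives of $z$.

Hence the derivatives of $z$ of order at most $r$ lie in the field generated over $K(\gamma)$ by the $\eta\delta_m^kz$, where $k\le e$ and $\eta$ is a monomial of degree at most $r$ in $\delta_1',\dots,\delta'_{m-1}$. Both statements follow. ∎

**3.4. Lemma.** *Let $F/K$ be a separable extension of differential fields, let $z,b_1,\dots,b_N\in F$, and let $\mu_1,\dots,\mu_N$ be differential indeterminates over $F$. Put*
$$K'=K\langle\mu\rangle,\qquad F'=F\langle\mu\rangle,\qquad z'=z+\sum_i\mu_ib_i.$$
*Suppose that $z'_S$ is algebraically dependent over $K'$, with minimal relation $f$. Fix a ranking and let $v$ be highest with $\partial f/\partial x_v\ne0$. Then $b_i\in K'(z'_S)$, and $db_i\in\Omega_{F'/K'}$ lies in the span of the $d(\theta z')$ with $\theta\le v$.*

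*Proof.* The extension $F'/K'$ is separable, so 3.1(i) applies. Let $D$ be the $F$-linear derivation $\partial/\partial(v\mu_i)$ of $F'$. It preserves $K'$, kills $\theta z'$ for $\theta<v$, and maps $vz'$ to $b_i$. Applying it to $f(z')=0$ gives
$$f^D(z')+\frac{\partial f}{\partial x_v}(z')\,b_i=0,$$
where $f^D$ is obtained by applying $D$ to the coefficients. The coefficient of $b_i$ is nonzero, which proves the first claim. The second follows because $\partial/\partial x_\theta$ kills $f^D$ and $\partial f/\partial x_v$ for $\theta>v$. ∎

**3.5. Theorem.** *Let $F=K\langle a_1,\dots,a_k\rangle$ be separable over $K$, with each $a_i$ differentially algebraic over $K$. Let $C_0$ be an infinite subfield of $C_K$. There are a finite tuple $\lambda$ of differential indeterminates over $F$, a differential field $F^*$ purely transcendental over $F\langle\lambda\rangle$, and an element $z$ with*
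$$F^*=K^*\langle z\rangle,\qquad\text{where }K^*=K\langle\lambda\rangle,$$
*for which we can arrange either one of the following, as we choose.*

(i) *In some frame with coefficients in $C_0$, the element $z$ is normal over $K^*$ for the lexicographic ranking, and its first leader $u$ satisfies $F^*=K^*(z_{\le u})$.*

(ii) *For the original derivations and a prescribed orderly ranking, $z$ is normal over $K^*$.*

*Proof.* Call $(\lambda,F^*,z)$ a *presentation* if it has the properties listed before (i) and $z$ is differentially algebraic over $K^*$. For any presentation, $F^*/K^*$ is separable.

To get a first presentation, take $F^*=F\langle\lambda_1,\dots,\lambda_k\rangle$ and $z=\sum\lambda_ia_i$. By 3.3(i), applied to each $a_i$, the $\binom{r+m}{m}$ derivatives of $z$ of order at most $r$ have transcendence degree $O(r^{m-1})$ over $K^*$. So $z$ is differentially algebraic, and 3.4 gives $a_i\in K^*\langle z\rangle$.

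We improve a presentation by *padding at level $j$ with $N$ elements*. Adjoin to $F^*$ algebraically independent elements $Y=(\theta b_i)_{\theta\in\Theta_{j-1},\,i\le N}$. The derivations in $\Delta_{j-1}$ act on them as the notation indicates, and $\delta_j,\dots,\delta_m$ kill them. Then adjoin differential indeterminates $\mu_1,\dots,\mu_N$ and put
$$K'=K^*\langle\mu\rangle,\qquad F'=F^*(Y)\langle\mu\rangle,\qquad z'=z+\sum_i\mu_ib_i.$$
The field $F'$ is purely transcendental over $F\langle\lambda,\mu\rangle$, and
$$\theta z'-\theta z\in K'[Y]\qquad\text{for all }\theta\in\Theta.\tag{3}$$

(i) By descending induction on $j=m,\dots,0$ we find a frame, a presentation and a monomial $u$ in $\delta_{j+1},\dots,\delta_m$ with the following property, where $S=\{\theta:\theta<u\}$.

> $(H_j)$ The family $z_S$ is algebraically independent over $K^*$. The family $z_{S\cup\Theta_ju}$ is algebraically dependent over $K^*$ and generates $F^*$ over $K^*$ as a field.

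Any presentation satisfies $(H_m)$ with $u=1$. Assume $(H_j)$ with $j\ge1$.

The set $S$ is a disjoint union of blocks $\Theta_j\eta$, where $\eta$ is a monomial in $\delta_{j+1},\dots,\delta_m$. Hence $E=K^*(z_S)$ is a $\Delta_j$-field, and $F^*/E$ is separable by 3.2. As a $\Delta_j$-field, $F^*$ is generated over $E$ by the $\Delta_j$-algebraic element $uz$.

Apply 3.3(ii) to the derivations $\Delta_j$. After replacing $\delta_i$ by $\delta_i-c_i\delta_j$ for $i<j$, the extension $F^*/E$ is finitely generated with respect to $\Delta_{j-1}$. The replacement is an invertible linear substitution on each block, so it preserves $(H_j)$. Put
$$S_n=\{\theta:\theta<\delta_j^nu\}=S\cup\bigcup_{l<n}\Theta_{j-1}\delta_j^lu.$$
The $K^*(z_{S_n})$ form an increasing chain of $\Delta_{j-1}$-fields containing $E$, with union $F^*$. So $F^*=K^*(z_{S_N})$ for some $N\geq1$.

Pad at level $j$ with $N$ elements, and put $E'=K'(z'_S)$. By (3), the family $(z'_S,Y)$ is algebraically independent over $K'$, and
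$$F'=K'(Y,z'_{S_N}).\tag{4}$$
Thus $F'$ is generated over $E'$ by $2N$ elements as a $\Delta_{j-1}$-field. By 3.1(ii) there is a least $n\ge0$ such that $z'_{S_{n+1}}$ is algebraically dependent over $K'$.

Let $G=K'(z'_{S_{n+1}})$. This is a $\Delta_{j-1}$-field generated over $E'$ by $n+1$ elements. By 3.4 it contains $b_1,\dots,b_N$, and hence $Y$. The $b_i$ are $\Delta_{j-1}$-independent over $E'$, so $n+1\ge N$ by 3.1(ii). Now (4) gives $G=F'$. Therefore $((\lambda,\mu),F',z')$ is a presentation that satisfies $(H_{j-1})$ with the monomial $\delta_j^nu$.

We arrive at $(H_0)$. It says that $z_{<u}$ is independent, $z_{\le u}$ is dependent, and $F^*=K^*(z_{\le u})$. It remains to show that $uz$ is separable over $K^*(z_{<u})$.

A minimal relation $f$ of $z_{\le u}$ is irreducible, so it generates the ideal of all relations. Let $v$ be highest with $\partial f/\partial x_v\ne0$, and suppose $v<u$. The successor of $v$ is $\delta_1v$, so
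$$\delta_1f=f^{\delta_1}+\sum_{\theta\le v}\frac{\partial f}{\partial x_\theta}\,x_{\delta_1\theta}$$
is again a relation of $z_{\le u}$. Its degree is at most $\deg f$, so $\delta_1f=cf$ for some $c\in K^*$. Apply $\partial/\partial x_{\delta_1v}$, which kills $f$, $f^{\delta_1}$ and all $\partial f/\partial x_\theta$. We get $\partial f/\partial x_v=0$, a contradiction. Hence $v=u$, and (i) is proved.

(ii) Start with any presentation. An orderly ranking has finite initial segments. Let $A$ be the set of $\theta$ for which $d(\theta z)\in\Omega_{F^*/K^*}$ lies in the span of the $d(\eta z)$ with $\eta<\theta$. Put $Q=\Theta\setminus A$ and $Q_\theta=\{\eta\in Q:\eta\le\theta\}$. The differentials of $z_Q$ form a basis, so $z_Q$ is algebraically independent over $K^*$ by 3.1(i).

*Claim.* There is $\theta_0$ such that for all $\theta\ge\theta_0$, the field $K^*(z_{\le\theta})$ is algebraic over $K^*(z_{Q_\theta})$, and $\theta z\in K^*(z_{<\theta})$ if $\theta\in A$.

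If $p=0$, then by (1) any $\theta_0$ above the finitely many divisibility-minimal elements of $A$ will do. If $p>0$, choose a finite tuple $\gamma$ of $p$-th powers in $F^*$ such that $\theta z\in K^*(\gamma,z_{<\theta})$ for these minimal elements. By differentiation this holds for all $\theta\in A$. Thus $K^*(z_{\le\theta})\subseteq K^*(\gamma,z_{Q_\theta})$ for every $\theta$. In particular $F^*/K^*(z_Q)$ is finitely generated with zero module of differentials, hence algebraic. Take $\theta_0$ so high that $\gamma$ lies in $K^*(z_{<\theta_0})$ and is algebraic over $K^*(z_{Q_{\theta_0}})$. This proves the claim.

Pad at level $1$ with $N>\#\{\theta\le\theta_0\}$ elements, so that $Y=b$. By 3.3(i) and (3), $z'$ is differentially algebraic over $K'$. Let $u$ be least with $z'_{\le u}$ algebraically dependent. Take a minimal relation $f$ of $z'_{\le u}$, and $v\le u$ as in 3.4.

By 3.4 and (3), the differentials of $z'_{\le v}$ span the same subspace of $\Omega_{F'/K'}$ as those of $(b,z_{\le v})$. This subspace has dimension $N+\#Q_v$. The relation $f$ makes the former differentials linearly dependent, so
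$$N+\#Q_v<\#\{\theta\le v\}.$$
In particular $v>\theta_0$. By the claim, the left side is the transcendence degree of $K'(b,z_{\le v})$ over $K'$. Hence $z'_{\le v}$ is algebraically dependent, and $v=u$. So $uz'$ is separable over $K'(z'_{<u})$.

For $\theta>u$ we have $K'(z'_{<\theta})=K'(b,z_{<\theta})$, by 3.4 and (3). By the claim, $\theta z'$ lies in this field if $\theta\in A$, and is transcendental over it if $\theta\in Q$. Thus $z'$ is normal over $K'$, and $F'=K'\langle z'\rangle$. ∎

## 4. Blum-style axioms for several commuting derivations

For a normal system $\Sigma$ over $K$ with head $f$, consider the following statement.

> $\mathrm B(\Sigma)$: If $f=0\ \&\ s_f\ne0$ has an algebraic solution in $K$, then $\Sigma=0\ \&\ g\ne0$ has a differential solution in $K$ for every nonzero $g\in K[x_P]$.

**4.1. Theorem.** *Let $K$ be a field of any characteristic with commuting derivations $\Delta=(\delta_1,\dots,\delta_m)$. Fix an orderly ranking. The following are equivalent.*

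(i) *$K$ is differentially large.*

(ii) *$K$ is large, and $\mathrm B(\Sigma)$ holds for every Blum system $\Sigma$ in every frame.*

(iii) *$K$ is large, and $\mathrm B(\Sigma)$ holds for every normal system $\Sigma$ with respect to $\Delta$ and the fixed orderly ranking.*

(iv) *For every frame, ranking, coherent system $\Sigma$ and $g\in K[x_{P\cup V}]$: if $\Sigma=0\ \&\ gs_\Sigma\ne0$ has an algebraic solution in $K$, then it has a differential solution in $K$.*

Each of (ii)–(iv) is a first-order scheme. One fixes the monomials occurring in the polynomials, including the cofactors that witness (2) after clearing a fixed power of $s$. One then quantifies universally over their coefficients and over the constants of the frame. For $m=1$, condition (ii) is [LT23, 2.8(ii)].

*Proof.* (i)⇒(iv). Take the generic solution $z$ attached in 2.4 to the given algebraic solution. Then $K$ is e.c. in $K\langle z\rangle$ as a field, hence as a differential field.

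(iv)⇒(ii), (iii). The equation $\delta_1x=1$ has a solution, so $K$ is infinite. By [Jar11, Lemma 5.3.1], $K$ is large if for every $H\in K[X,Y]$ the set of points of $K^2$ with $H=0$ and $\partial H/\partial Y\ne0$ is empty or infinite.

Suppose that $(a_1,b_1),\dots,(a_k,b_k)$ are such points, with $k\ge1$. Choose $e\in K$ different from all $b_i-\delta_1a_i$. Apply (iv) to the single polynomial $H(x,\delta_1x+e)$, with $g=1$. A differential solution $a$ gives a further such point $(a,\delta_1a+e)$. So $K$ is large.

Now let $\Sigma$ be normal and let $0\neq g\in K[x_P]$. Use as coordinates $x_u$ and the parametric variables occurring in $\Sigma$ or $g$. The variety $f=0\ \&\ s_f\ne0$ is étale over the space of these parametric variables. If it has a $K$-point, then by largeness it has one with $g\prod q_v\ne0$. Setting $x_v=h_v/q_v$ gives an algebraic solution to which (iv) applies.

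(ii)⇒(i) and (iii)⇒(i). We prove both at once. Let $\Phi$ be a finite set of differential polynomials over $K$ in several unknowns. Suppose it has a zero $a$ such that $K$ is e.c. in $F=K\langle a\rangle$ as a field. Inequations can be removed by adding unknowns, so it suffices to find a zero of $\Phi$ in $K$.

*Step 1: a normal system with parameters.* The extension $F/K$ is separable. Let $y$ be a maximal subtuple of $a$ that is differentially independent over $K$. By 3.2, $F/K\langle y\rangle$ is separable. The field $C_K$ is infinite, as it contains $\mathbb Q$ or $K^p$.

Apply 3.5 to $F/K\langle y\rangle$ with $C_0=C_K$. Under hypothesis (ii), use 3.5(i) and work in the resulting frame. Under hypothesis (iii), use 3.5(ii). The tuple $\xi=(y,\lambda)=(\xi_1,\dots,\xi_k)$ is differentially independent over $K$, and $K^*=K\langle\xi\rangle$. Since $F^*/F$ is purely transcendental, $K$ is e.c. in $F^*$ as a field.

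Let $\Sigma$ be the normal system of $z$ over $K^*$ given by 2.7. Under hypothesis (ii) it is a Blum system. We may assume that its head $f$ has coefficients in $K\{\xi\}$. The resultant $\rho$ of $f$ and $s_f$ with respect to $x_u$ is a nonzero element of $K\{\xi\}[x_{<u}]$, and it lies in the ideal $(f,s_f)$ of $K\{\xi\}[x_{\le u}]$.

Write $a_i=A_i(z)/q(z)$ with $A_i\in K^*\{x\}$ and $0\ne q\in K^*[x_P]$. Put $g=\rho\, q\prod q_v$. By 2.7, for some $e$ we have, in $K^*\{x\}$,
$$(s_\Sigma q)^e\,\varphi(A/q)\in[\Sigma]\qquad(\varphi\in\Phi).\tag{5}$$

*Step 2: specialisation.* The memberships (2) and (5) are witnessed by finitely many polynomial identities. Choose $0\ne r\in K\{\xi\}$ such that all polynomials involved have coefficients in $K\{\xi\}_r$, and all nonzero coefficients of $\Sigma$ and $g$ are units there.

Any $\bar\xi\in K^k$ with $r(\bar\xi)\ne0$ defines a differential homomorphism $K\{\xi\}_r\to K$, which we denote by a bar. Then $\bar\Sigma$ is a normal system with the same leaders as $\Sigma$, and $\bar g\ne0$.

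A differential solution $c$ of $\bar\Sigma=0\ \&\ \bar g\ne0$ satisfies $s_{\bar\Sigma}(c)\bar q(c)\ne0$. By (5), $\bar A(c)/\bar q(c)$ is then a zero of $\Phi$. In view of $\mathrm B(\bar\Sigma)$, it remains to choose $\bar\xi$ so that $r(\bar\xi)\neq0$ and $\bar f=0\ \&\ s_{\bar f}\ne0$ has an algebraic solution in $K$.

*Step 3: choice of $\bar\xi$.* View $f$, $\rho$ and $r$ as polynomials over $K$ in the variables $\theta\xi_i$ and $x_\theta$. Let $N$ exceed the orders of all $\theta\xi_i$ that occur, and let $t$ be a new differential unknown. Rename $\theta\xi_i$ as $t_{\theta\delta_m^{iN}}$. Rename the $x_\theta$ that occur as distinct variables $t_{\delta_m^l}$ with $l\ge(k+1)N$, giving $x_u$ the largest $l$.

This renaming is injective. Call the resulting polynomials $\tilde f,\tilde\rho,\tilde r$. The new name of $x_u$ is the highest variable present, both lexicographically and in any orderly ranking. So $\{\tilde f\}$ is a normal system, and a Blum system in the lexicographic case. The nonzero polynomial $\tilde\rho\tilde r$ involves only its parametric variables.

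The condition $\tilde f=0\ \&\ s_{\tilde f}\ne0$ has an algebraic solution in $F^*$, hence in $K$. By $\mathrm B(\{\tilde f\})$ there is $\tau\in K$ with $\tilde f(\tau)=0$ and $\tilde\rho(\tau)\tilde r(\tau)\ne0$. Put $\bar\xi_i=\delta_m^{iN}\tau$. Then $r(\bar\xi)\neq0$, and the relevant values $\delta_m^l\tau$ solve $\bar f=0\ \&\ s_{\bar f}\ne0$ algebraically. ∎

The proof of (ii)⇒(i) used only systems with *separable head*, meaning that $f$ is separable as a polynomial in $x_u$ over $K(x_{<u})$. This yields an extension of Blum's axioms, and of those of Ino and León Sánchez [IL23], to $m$ derivations.

**4.2. Corollary.** *The following are equivalent.*

(i) *$K$ is e.c. in all its separable differential field extensions. For $p=0$ this says $K\models\mathrm{DCF}_{0,m}$.*

(ii) *For every frame, every Blum system $\Sigma$ with separable head, and every nonzero $g\in K[x_{<u}]$, there is a differential solution of $\Sigma=0\ \&\ g\ne0$ in $K$.*

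*Proof.* Both conditions imply that $K$ is separably closed; in (ii), take $u=1$. A separably closed field is large, and it is e.c. precisely in its separable field extensions. So (i) then says that $K$ is differentially large. Over such a field, $f=0\ \&\ s_f\ne0$ has an algebraic solution for every separable head $f$. Now apply 4.1 and the preceding remark. ∎

Next we show that the bound $m$ is optimal.

**4.3. Proposition.** *For every $m\ge2$ and every characteristic, there is a separably closed differential field that satisfies 4.1(iv) for all coherent systems with fewer than $m$ members, but is not differentially large.*

*Proof.* Consider the Blum system
$$\delta_1x=1,\qquad\delta_2x=\dots=\delta_mx=0.\tag{6}$$

*Claim.* Let $z$ be a generic solution of a coherent system over $K$ with fewer than $m$ members, in any frame and ranking. If (6) has a solution $y$ in $F=K\langle z\rangle$, then it has one in $K$.

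Work in the frame of that system, and put $\omega_\theta=d(\theta z)\in\Omega_{F/K}$. The $\omega_\theta$ with $\theta\in P$ form a basis. By (1) and induction, every other $\omega_\theta$ is a combination of basis elements of lower index. The derivations act on $\Omega_{F/K}$ by $\delta_i(a\,db)=\delta_i(a)\,db+a\,d(\delta_ib)$. Since $\delta_iy\in K$, each of them kills $dy$.

Suppose $dy\ne0$, and let $\theta\in P$ be the highest index in its expansion. If $\delta_i\theta\in P$, then $\omega_{\delta_i\theta}$ has a nonzero coefficient in $\delta_i(dy)$, which is impossible. So for each $i$ some leader $v_i$ divides $\delta_i\theta$. The $v_i$ are distinct, because a common divisor of $\delta_i\theta$ and $\delta_j\theta$ with $i\ne j$ divides $\theta$. This gives $m$ leaders, a contradiction. Hence $dy=0$.

If $p=0$, then $y$ is algebraic over $K$, and its normalised trace solves (6). If $p>0$, then $y\in KF^p$. Choose a $K$-basis of $KF^p$ consisting of elements of $F^p$ and containing $1$. The coefficient of $1$ in $y$ solves (6). This proves the claim.

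Start with the prime field $K_0$. Obtain $K_{n+1}$ from $K_n$ by a transfinite chain of extensions by generic solutions. Use one for each instance of 4.1(iv) over $K_n$ with fewer than $m$ equations and with an algebraic solution in $K_n$. Also use one for each nonconstant separable polynomial over $K_n$, regarded as a one-member system with leader $1$.

The union of the $K_n$ is separably closed and satisfies the required instances. By the claim it contains no solution of (6), so it is not differentially large. ∎

**4.4. Remark.** The frames cannot be omitted from 4.1(ii) when $m\ge2$. Start from $K_0=\mathbb Q\langle t\rangle$, with $t$ a differential indeterminate, and close under generic solutions of Blum systems for $\Delta$ alone. Every finite subset of the resulting algebraically closed field lies in a differential subfield that is finitely generated over $K_0$ as a $\Delta_{m-1}$-field. In characteristic zero, subextensions of finitely generated differential field extensions are finitely generated [Kol73, §II.11].

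A solution of $\delta_1y=t$ is differentially transcendental over $\mathbb Q$. The $\Delta_{m-1}$-field generated over $K_0$ by $y,\dots,\delta_m^ky$ therefore never contains $\delta_m^{k+1}y$. So the field just constructed has no such solution, and it is not differentially large.

We do not know whether coherent systems of $m$ equations of other shapes suffice in a fixed frame.

## 5. Differentially large expansions in arbitrary characteristic

The construction below follows the transfinite scheme of [LT23, 4.3], with independence of differentials in place of algebraic independence.

**5.1. Notation.** Fix a field $L$. For a subfield $E$, put
$$\operatorname{cl}(E)=\{b\in L:db=0\text{ in }\Omega_{L/E}\}.$$
This is the relative algebraic closure of $E$ if $p=0$, and $EL^p$ if $p>0$. We call $E$ *closed* if $E=\operatorname{cl}(E)$. A family is *free* over $E$ if its differentials are linearly independent in $\Omega_{L/E}$. If $p>0$, derivations of closed subfields are always required to kill $L^p$.

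Let $E$ be closed, let $T$ be free over $E$, and put $E'=\operatorname{cl}(E(T))$. Every derivation of $E$ extends uniquely to $E'$ with prescribed values in $E'$ on $T$. For $p>0$ this follows from the presentation $E'=E[X_t:t\in T]/(X_t^p-t^p)$. Such extensions commute if their commutators vanish on $E$ and on $T$.

The next lemma is a variant of Fehm's results on subfields of large fields and on embeddings of function fields [Feh10, Feh11].

**5.2. Lemma.** *Let $L$ be large, let $E$ be a subfield with $\dim\Omega_{L/E}\ge n$, and let $f,h\in L[X_1,\dots,X_n,Y]$. If*
$$f=0\ \&\ h\cdot\partial f/\partial Y\ne0$$
*has a solution in $L$, then it has one whose first $n$ coordinates are free over $E$.*

*Proof.* We change the coordinates $a_1,\dots,a_n$ one at a time, keeping the others fixed and allowing $Y$ to vary. At step $i$ we need $a_i$ outside the proper subfield $\operatorname{cl}(E(a_1,\dots,a_{i-1}))$. So it suffices to show, for $n=1$, that the set $U$ of first coordinates of solutions lies in no proper subfield $E'$ of $L$.

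Suppose $U\subseteq E'$. Take $a\in U$ and $c\in L\setminus E'$. The equations
$$f(a+Z,Y_1)=f(a+cZ,Y_2)=0,$$
together with the two corresponding inequations, define a curve that is étale over the $Z$-line and has an $L$-point. By largeness it has an $L$-point with $Z\ne0$. Then $Z$ and $cZ$ both lie in $E'$, a contradiction. ∎

**5.3. Theorem.** *Let $(K,\Delta)$ be a differential field and let $L/K$ be a field extension that is not algebraic. Then $\Delta$ extends to commuting derivations that make $L$ differentially large if and only if the following hold.*

(a) *$L$ is large.*

(b) *Each $\delta_i$ extends to some derivation of $L$. (This is automatic if $L/K$ is separable.)*

(c) *$\dim_L\Omega_{L/K}=\operatorname{card}(L)$.*

*Proof. Necessity.* Conditions (a) and (b) are clear. Put $\delta=\delta_1$. By 4.1(iv), the equation $\delta y=cy$ has a nonzero solution for every $c\in L$. We deduce (c) from this.

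*Case 1: $p=0$.* Let $T$ be a transcendence basis of $L/K$, and suppose $\operatorname{card}(T)<\operatorname{card}(L)$. Then $\operatorname{card}(K)=\operatorname{card}(L)$. Fix $t\in T$ and put $K_1=K(T\setminus\{t\})$. Each element of $L$ is integral over $K_1[t]_{(t-c)}$ for all but finitely many $c\in K$. So one $c\in K$ works for all the $\delta b$ with $b\in T$.

Put $\pi=t-c$, and embed $L$ over $K_1(\pi)$ in the field of Puiseux series in $\pi$ over $K_1^{\mathrm{alg}}$. Let $D$ be the derivation of $K_1^{\mathrm{alg}}$ that extends $\delta|_K$ and kills $T\setminus\{t\}$. Let $D$ and the $\partial/\partial b$, for $b\in T\setminus\{t\}$, act coefficientwise on series. On $L$ we have
$$\delta=D+\sum_{b\ne t}\delta(b)\frac{\partial}{\partial b}+\delta(\pi)\frac{d}{d\pi}.$$
Indeed, the sum is finite on each element of $L$, and the two sides agree on $K(T)$.

All the coefficients $\delta(b)$ and $\delta(\pi)$ have nonnegative order in $\pi$. So $\delta$ lowers the order by at most one. Then $\delta y=\pi^{-2}y$ has no nonzero solution, a contradiction.

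*Case 2: $p>0$.* Let $E=KL^p$, and let $A$ be the field of elements of $L^p$ that are algebraic over $K$. It is a proper subfield of $L^p$, so the additive group $L^p/A$ has cardinality $\operatorname{card}(L)$.

If $0\ne e\in E$, $c\in L^p$ and $\delta e=ce$, then $c\in A$. Indeed, $e$ lies in the $K$-span of finitely many elements of $L^p$. This span is stable under $\delta$, so it contains all $c^ne=\delta^ne$.

For each $c$ in a set of representatives of $L^p/A$, choose $y_c\ne0$ with $\delta y_c=cy_c$. Suppose these are linearly dependent over $E$, and take a shortest relation $\sum e_cy_c=0$, with $e_{c_0}=1$. Applying $\delta-c_0$ gives a shorter relation, so $\delta e_c=(c_0-c)e_c$ for all $c$. Thus $c_0-c\in A$ for some representative $c\ne c_0$, which is impossible.

Hence $[L:KL^p]=\operatorname{card}(L)$. This cardinal is infinite, so it is also the size of a $p$-basis of $L/K$. This is (c).

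*Sufficiency.* We verify 4.1(iii). By (b), the derivations extend to $K_0=\operatorname{cl}(K)$, and they commute there. Put $\kappa=\operatorname{card}(L)$. List as $(\Sigma_i,g_i,b_i)_{i<\kappa}$ all triples with the following properties:

- $\Sigma_i$ is a system over $L$ of the shape required in 2.5 for a normal system, with coherence disregarded;
- its head has an algebraic zero in $L$ at which the separant is nonzero;
- $0\ne g_i\in L[x_P]$ and $b_i\in L$.

We construct a chain of closed subfields $K_i$ with commuting derivations, taking unions at limits. We require that $\dim\Omega_{L/K_i}=\kappa$ and that $K_{i+1}$ be the closure of a countably generated extension of $K_i$. At a limit $i<\kappa$, fewer than $\kappa$ generators have been used, so the dimension condition persists.

Given $K_i$, let $E$ be the closure of the field generated over $K_i$ by $b_i$ and the coefficients of $\Sigma_i$ and $g_i$. Write $E=\operatorname{cl}(K_i(T))$ with $T$ finite and free over $K_i$, and extend the derivations so that they kill $T$. If $\Sigma_i$ is not coherent over $E$, put $K_{i+1}=E$.

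Otherwise let $f$ be the head and put $h=g_i\prod q_v$. By largeness, $f=0\ \&\ hs_f\ne0$ has an algebraic solution in $L$. By 5.2 there is one, $a$, in which the values of the finitely many parametric variables occurring in $\Sigma_i$ or $g_i$ are free over $E$. Complete these values to a free family $(a_\theta)_{\theta\in P}$ such that $K_{i+1}=\operatorname{cl}(E(a_\theta:\theta\in P))$ still satisfies $\dim\Omega_{L/K_{i+1}}=\kappa$.

Form $B_{\Sigma_i}$ over $E$. By 2.3, the point $a$ and the assignments $x_v\mapsto h_v(a)/q_v(a)$ define an $E$-algebra homomorphism $\phi:B_{\Sigma_i}\to L$. Its image lies in $K_{i+1}$, because $B_{\Sigma_i}$ is étale over $E[x_P]$. Extend the derivations to $K_{i+1}$ by
$$\delta_ja_\theta=\phi(\delta_jx_\theta)\qquad(\theta\in P).$$
The derivation $\delta_j\phi-\phi\delta_j$ vanishes on $E[x_P]$, so it is zero by étaleness. Consequently the commutators kill every $a_\theta$, and the extended derivations commute. Moreover, $\phi(x)$ is a differential solution of $\Sigma_i=0\ \&\ g_i\ne0$.

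The union of the $K_i$ is $L$. If $\Sigma_i$ is coherent over $L$, it was already coherent over $E$ at step $i$, since membership in a polynomial ideal descends along field extensions. Hence $L$ satisfies 4.1(iii). ∎

**5.4. Corollary.** *Let $m\ge1$. A large field $L$ carries $m$ commuting derivations that make it differentially large if and only if one of the following holds:*

- *$p=0$ and $L$ has infinite transcendence degree;*
- *$p>0$ and $[L:L^p]=\operatorname{card}(L)$.*

*Proof.* If $L$ is algebraic over its prime field, it has no nonzero derivation and neither condition holds. Otherwise apply 5.3 with $K$ the prime field. ∎

Finally, the two directions of 5.3 together extend [LT23, 6.2] to several derivations.

**5.5. Corollary.** *Let $\hat K$ be a real closed differentially large field with $m$ commuting derivations, and let $K$ be a differential subfield. Suppose that $\hat K$ embeds over $K$ into every real closed differentially large extension of $K$. Then $\hat K$ is algebraic over $K$.*

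*Proof.* Let $R$ be the relative algebraic closure of $K$ in $\hat K$. By [LT23, 6.1], $R$ has real closed extensions $M$ and $N$ of transcendence degree $\operatorname{card}(R)$ such that any real closed extension of $R$ embedding over $R$ into both has transcendence degree at most $1$ over $R$.

By 5.3, $M$ and $N$ can be made differentially large extensions of $R$. So $\hat K$ embeds into both over $K$. These embeddings restrict to $K$-automorphisms of the real closure $R$, and hence fix $R$. Thus $\operatorname{tr.deg}(\hat K/R)\le1$. By the necessity of 5.3(c), this degree is $0$. ∎
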